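\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Aloc}{\mathcal A_{\rm loc}}
\newcommand{\Aout}{\mathcal A_{\rm out}}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Fast soliton scattering for all time]
{Fast soliton scattering by delta impurities for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a soliton of large velocity $v$ incident on a potential $q\delta_0$ in the Gross--Pitaevskii equation. We prove that the transmitted fraction of the mass converges as $t\to\infty$, and that at all times after the collision it equals
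$\frac{v^2}{v^2+q^2}-\frac23\frac{q^4}{(v^2+q^2)^3}+\cO(v^{-3})$,
uniformly in $q\in\RR$. This proves a conjecture of Holmer, Marzuola and Zworski and extends it to attractive impurities. For $|q|\ge1$ we obtain an expansion to all orders and show that the trapped mass is smaller than any power of $1/v$.
\end{abstract}

\maketitle

\section{Introduction}

The Gross--Pitaevskii equation with a point impurity,
\begin{equation}\label{E:nls}
i\partial_tu+\tfrac12\partial_x^2u-q\delta_0(x)u+|u|^2u=0,\qquad u(x,0)=e^{ixv}\sech(x-x_0),
\end{equation}
is solved for $q=0$ by the soliton $e^{it(1-v^2)/2}e^{ixv}\sech(x-x_0-vt)$. If $q\neq0$, $v\gg1$ and $x_0\ll-1$, the soliton splits in two when it reaches the origin. To first approximation the splitting is governed by the linear transmission and reflection coefficients
\[
\bt=\frac{iv}{iv-q},\qquad \br=\frac{q}{iv-q}=\bt-1 .
\]
The total mass is $2$, so the transmitted fraction is
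\[
\mathcal T(t)=\frac12\int_{x>0}|u(x,t)|^2\,dx .
\]

For $q>0$, Holmer--Marzuola--Zworski \cite{HMZ} proved that $\mathcal T(t)=|\bt|^2+\cO(v^{-1/2+})$ from the end of the collision until a time of order $\log v$. They conjectured that $\lim_{t\to\infty}\mathcal T(t)$ exists and that, for fixed $q/v$, it equals $|\bt|^2+\cO(v^{-2})$. Their computations \cite{HMZ2} support this for both signs of $q$. Datchev--Holmer \cite{DH} reduced the error to $\cO(v^{-1+})$ for $q>0$. They also treated $q<0$, with the additional error $\cO(|q|^{1/3}v^{-7/6+})$, assuming $|q|\gtrsim1$ and $v\gtrsim|q|^{13/14+}$. Their results stop at times of order $\log v$, as do those of Hogan--Murphy \cite{HM} for smooth potentials. Long-time asymptotics are known in other settings, such as even data (Deift--Park \cite{DP}) and small data (Masaki--Murphy--Segata \cite{MMS}, Cuccagna--Maeda \cite{CM}).

In this paper we remove the upper bound on the time and all relations between $q$ and $v$, and we identify the leading term of the error.

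\begin{thm}\label{th:1}
There is an absolute constant $v_0$ with the following property. Let $v\ge v_0$, $q\in\RR$ and $x_0\le-(\log v)^2-\log\la q\ra$, and let $u$ solve \eqref{E:nls}. Then $\lim_{t\to\infty}\mathcal T(t)$ exists, and
\begin{equation}\label{E:main}
\mathcal T(t)=\frac{v^2}{v^2+q^2}-\frac23\,\frac{q^4}{(v^2+q^2)^3}+\cO(v^{-3})
\end{equation}
for all $t\ge t_1:=(|x_0|+(\log v)^2)/v$. The constant in $\cO$ is absolute.
\end{thm}

For $\alpha=q/v$ fixed, the second term is $-\frac23\alpha^4(1+\alpha^2)^{-3}v^{-2}$. Thus the conjecture holds and its exponent is optimal. For $\alpha=0.6,\,1,\,1.4$ the coefficient of $-v^{-2}$ is $0.0343$, $0.0833$, $0.0988$. The numerical fits in \cite[Table 1]{HMZ2}, evaluated at $v=10$, give $0.0346$, $0.0840$, $0.0994$. Our condition on $x_0$ says that the soliton starts away from the impurity, and for large $v$ it follows from the hypotheses of \cite{DH}.

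When $|q|\ge1$ the proof gives more.

\begin{thm}\label{th:2}
There are polynomials $c_n$ in $\br,\bar\br$ such that, for every $N$, under the hypotheses of Theorem \ref{th:1} with $|q|\ge1$ and $v\ge v_N$, we have for all $t\ge t_1$
\begin{equation}\label{E:all}
\mathcal T(t)=\sum_{n<N}c_nv^{-n}+\cO_N(v^{-N}),\qquad \int_{|x|<1}|u(x,t)|^2dx=\cO_N(v^{-N}).
\end{equation}
\end{thm}

We also identify what remains near the impurity.

\begin{thm}\label{th:3}
Under the hypotheses of Theorem \ref{th:1}, $|u(t)|$ converges in $L^2_{\rm loc}$ as $t\to\infty$. The limit is $0$ if $q\ge0$, and is one of the bound states $Q_s$, $s\ge0$, of \eqref{E:Q} if $q<0$.
\end{thm}

The computations in \cite{HMZ2} suggest that the trapped mass is exponentially small. We do not prove this. Nor do we extend to infinite time the resolution of the outgoing waves into solitons and radiation given in \cite{HMZ,DH}.

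We now describe the proof. Until the end of the collision we use a nonlinear geometric optics expansion, accurate to all orders and uniform in $q$. After the collision, \cite{HMZ,DH} compare $u$ with a sum of two free solutions, and the exponential growth of the resulting error bound limits the time. We instead estimate the flux of mass through the origin directly.

A virial identity bounds the total flux by the increase of the outward momentum. Energy conservation limits that increase, essentially because $|\xi|\le(\xi^2+v^2)/2v$, with equality at the outgoing frequencies $\xi=\pm v$. To do better, we replace this parabola by an even rational function which touches $|\xi|$ to order $2k$. It corresponds to a combination of conserved quantities of the free equation, which we modify so that it is almost conserved in the presence of the impurity.

The form of the virial estimate comes from Kowalczyk--Martel--Mu\~noz \cite{KMM}. Its use for the delta potential, and the way the bound state is split off, follow \cite{CM}, with the high frequency of the solution replacing the smallness assumed there. Martel--Merle--Tsai \cite{MMT} combined energy with localized momentum in a similar way. The use of the transmission coefficient at imaginary spectral parameters as an energy is due to Killip--Vi\c{s}an--Zhang \cite{KVZ} and Koch--Tataru \cite{KT}.

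\section{The delta potential and its bound states}\label{S:delta}

The case $q=0$ is explicit, so we assume $q\ne0$ and put
\[
p=|q|,\qquad p_*=\min(p,1),\qquad \rho(x)=e^{-p|x|},\qquad \cN(f)=|f|^2f .
\]
We write $\|\cdot\|$ for the $L^2$ norm. Implicit constants, and the size required of $v$, may depend on the integers $N,k$ below but not on $q$, $x_0$ or $t$.

The operator $H=-\frac12\partial_x^2+q\delta_0$ is self-adjoint on
\[
\mathcal D(H)=\{f\in H^1(\RR)\cap H^2(\RR\setminus\{0\}):f'(0^+)-f'(0^-)=2qf(0)\}.
\]
The equation in \eqref{E:nls} is globally well posed in $H^1$, preserves $\mathcal D(H)$, and conserves
\[
M(u)=\|u\|^2,\qquad E(u)=E_0(u)+q|u(0)|^2,\qquad\text{where } E_0(u)=\tfrac12\int(|u'|^2-|u|^4);
\]
see \cite{AN,FOO}. We compute time derivatives for data in $\mathcal D(H)$. The integrated identities contain only quantities continuous on $H^1$, so they extend to $H^1$ solutions.

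The following norm gives estimates uniform in $q$:
\[
\|f\|_*^2=v^2\|f\|^2+\|f'\|^2+p|f(0)|^2 .
\]

\begin{lem}\label{L:lin}
We have $\|e^{-itH}f\|_*\lesssim\|f\|_*$ for all $t$.
\end{lem}

\begin{proof}
For $q>0$, $\|f\|_*^2$ is comparable to the invariant quantity $v^2\|f\|^2+\la Hf,f\ra$. For $q<0$, $\rho$ is an eigenfunction, and the projection onto it is $f\mapsto\ell(f)\rho$, where
\begin{equation}\label{E:ell}
\ell(f)=p\int\rho f=2f(0)+\int\sgn(x)\rho f' .
\end{equation}
Since $\|\rho\|=p^{-1/2}$, these two formulas give $\|\ell(f)\rho\|_*\lesssim\|f\|_*$. If $\ell(f)=0$, the second gives $p|f(0)|^2\le\frac14\|f'\|^2$, so $\|f\|_*^2$ is again comparable to $v^2\|f\|^2+\la Hf,f\ra$.
\end{proof}

For $q<0$ there are standing waves $e^{it\lambda^2/2}Q_s$, where
\begin{equation}\label{E:Q}
Q_s(x)=\frac{s}{\cosh\lambda x+(p/\lambda)\sinh\lambda|x|},\qquad s\in\mathbb C,\quad\lambda=\sqrt{p^2+|s|^2}.
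\end{equation}
Their mass is $2(\lambda-p)$. Let $dQ_s$ be the real differential in $s$. For $|s|\le p$, the formula gives (scale to $p=1$)
\begin{equation}\label{E:Qest}
\begin{gathered}
|Q_s|+p^{-1}|Q_s'|\lesssim|s|\rho,\qquad
|dQ_s[\sigma]|+p^{-1}|\partial_xdQ_s[\sigma]|\lesssim|\sigma|\rho^{1/2},\\
|dQ_s[\sigma]-\sigma\rho|\lesssim|\sigma||s|^2p^{-2}\rho^{1/2}.
\end{gathered}
\end{equation}
Since $\ell(\rho)=1$, the inverse function theorem shows that, when $|\ell(u)|/p$ is below an absolute constant, we can write
\begin{equation}\label{E:dec}
u=Q_s+\eta,\qquad\ell(\eta)=0,\qquad|s|\sim|\ell(u)|,
\end{equation}
with $s$ a smooth function of $\ell(u)$. For $q>0$ we understand \eqref{E:dec} to mean $s=0$, $Q_s=0$, $\eta=u$.

\section{Soliton scattering}\label{S:outline}

Let $\tau=x_0+vt$ be the position of the free soliton, so that $\tau=(\log v)^2$ at time $t_1$. Put
\[
\Lambda=\log(v/p_*),\qquad L=\Lambda(\log v)^5,
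\]
and let $t_2$ be the time at which $\tau=L$. We keep the division into phases used in \cite{HMZ,DH}, but treat the first two together.

\medskip
\noindent\textbf{Phases 1 and 2 (Pre-interaction and interaction).} During $0\le t\le t_2$ the soliton arrives and separates into two outgoing waves.

\begin{prop}\label{P:12}
For every $N$, \eqref{E:all} holds for $t_1\le t\le t_2$ and all $q\neq0$, with $c_0=|\bt|^2$, $c_1=0$ and $c_2=-\frac23|\bt|^2|\br|^4$. Moreover, there are $\gamma\in\RR$ and functions $\varphi_\pm$ supported in $\pm x\ge L/2$ such that, for every $k$,
\begin{gather}
\|u(t_2)-e^{ivx}\varphi_+-e^{-ivx}\varphi_-\|_*\lesssim p_*^{9/10}v^{-N},\label{E:out1}\\
\|\varphi_+-e^{i\gamma}\sech(\cdot-L)\|_{H^k}+\|\varphi_-\|_{H^k}\lesssim|\br|\,p_*^{-1/10}.\label{E:out2}
\end{gather}
\end{prop}

\noindent\textbf{Phase 3 (Post-interaction).} During $t_2\le t<\infty$ almost no mass comes back.

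\begin{prop}\label{P:3}
For every $N$ and all $t\ge t_2$,
\[
|\mathcal T(t)-\mathcal T(t_2)|+\int_{|x|<1}|u(x,t)|^2dx\lesssim
\begin{cases}v^{-N},&p\ge1,\\ v^{-3},&p<1.\end{cases}
\]
Moreover $\mathcal T(t)$ converges as $t\to\infty$, and the conclusion of Theorem \ref{th:3} holds.
\end{prop}

The three theorems follow by combining these propositions. We prove the first in \S\ref{S:12} and the second in \S\S\ref{S:vir}--\ref{S:small}.

\section{Phases 1 and 2}\label{S:12}

Put $\eps=1/v$, $\alpha=q/v$, $y=|x|$, and write $u=e^{it(1-v^2)/2}U^\pm(\tau,y)$ for $\pm x>0$. The equation becomes
\begin{gather}
(\eps^2\partial_y^2+1)U^\pm+2i\eps\partial_\tau U^\pm+\eps^2(2|U^\pm|^2-1)U^\pm=0,\label{E:U}\\
U^+=U^-,\qquad\eps(\partial_yU^++\partial_yU^-)=2\alpha U^+\qquad\text{at }y=0.\label{E:bc}
\end{gather}
Let $\Aout$ be the class of smooth functions on $\RR\times[0,\infty)$ each of whose derivatives is bounded by $C(1+y+|\tau|)^Ce^{-|y-\tau|}$ for some $C$. Define $\Aloc\subset\Aout$ in the same way, with $e^{-y-|\tau|}$ in place of $e^{-|y-\tau|}$.

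\begin{lem}\label{L:formal}
The system \eqref{E:U}--\eqref{E:bc} has a formal solution
\[
U^+=fe^{iy/\eps},\quad U^-=\sum_{j\ \rm odd}a_je^{ijy/\eps},\qquad f=\sum_{n\ge0}\eps^nf_n,\quad a_j=\sum_{n\ge0}\eps^na_{j,n},
\]
with finitely many $j$ for each $n$. The terms of order zero are
\[
a_{-1,0}=\sech(y+\tau),\qquad a_{1,0}=\br\sech(y-\tau),\qquad f_0=\bt\sech(y-\tau).
\]
Apart from $a_{-1,0}$, each term is a polynomial in $\br,\bar\br$ with fixed coefficients. These lie in $\Aout$ for $f_n$ and $a_{1,n}$, and in $\Aloc$ otherwise. At $\br=0$ the series reduces to the free soliton.
\end{lem}

\begin{lem}\label{L:coef}
Define $c_n$ by the formal identity
\[
\sum_n c_n\eps^n=\frac12\int_\RR\big(|f|^2+\eps\Im\bar f\partial_yf\big)(\tau,0)\,d\tau .
\]
Then $c_0,c_1,c_2$ are as stated in Proposition \ref{P:12}.
\end{lem}

We first deduce the proposition from these lemmas.

\begin{proof}[Proof of Proposition \ref{P:12}]
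Truncate the series at a large order $n_0$. The first condition in \eqref{E:bc} still holds, and the second fails by $\cO(\eps^{n_0+1})$. Let $\vartheta\in C_c^\infty$ equal $1$ near $0$. We restore the second condition by adding $z_0(\tau)y\vartheta(y)$ to $U^+$, with $z_0=\cO(\eps^{n_0})$. We then add $z_\pm(\tau)y^2\vartheta(y)$ to $U^\pm$, with $z_\pm=\cO(\eps^{n_0-2})$ chosen so that the left side of \eqref{E:U} vanishes at $y=0$. These corrections lie in $\Aloc$ and, like the residual, vanish at $\br=0$.

In the original variables we obtain $U(t)\in\mathcal D(H)$ whose residual $\mathcal R=i\partial_tU-HU+\cN(U)$ belongs to $H^1$ and vanishes at $x=0$. Hence
\begin{align*}
\|\mathcal R\|_*&\lesssim|\br|\eps^{n_0-5}\la\tau\ra^Ce^{\min(\tau,0)},\\
\|u(0)-U(0)\|_*&\lesssim|\br|(v+p^{1/2})\la x_0\ra^Ce^{-|x_0|}.
\end{align*}
Note that $|\br|\le p_*$, and that $L^Ce^{C\eps L}\lesssim(v/p_*)^{1/10}$ for each fixed $C$. For $t\le t_2$ it follows that $|U|\lesssim1$ and $|\partial_xU|\lesssim v$. Therefore $\|\cN(u)-\cN(U)\|_*\lesssim\|u-U\|_*$ as long as $\|u-U\|_*\le1$. Duhamel's formula, Lemma \ref{L:lin} and Gronwall's inequality give, since $t=\eps(\tau-x_0)$,
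\[
\|u-U\|_*\lesssim|\br|L^Ce^{C\eps L}\big((v+p^{1/2})e^{-|x_0|/2}+\eps^{n_0-5}\big)\lesssim p_*^{9/10}v^{-N}.
\]
Here we used the hypothesis on $x_0$ and took $n_0=N+6$. By continuity this bound holds on all of $[0,t_2]$.

Next,
\[
\frac d{dt}\int_{x>0}|U|^2=\Im(\bar U\partial_xU)|_{x=0^+}+\cO(\|\mathcal R\|).
\]
The boundary values decay exponentially in $\tau$, and $x_0\le-(\log v)^2$. Integrating, we obtain the first part of \eqref{E:all} on $[t_1,t_2]$, with $c_n$ as in Lemma \ref{L:coef}. The second part follows from the decay of the amplitudes.

Finally, define $\varphi_\pm$ by multiplying the truncated amplitudes $f$ and $a_1$ at $\tau=L$ by $e^{it_2(1-v^2)/2}$ and by a smooth cutoff to $y\ge L/2$. The rest of $U(t_2)$ has $\|\cdot\|_*$ norm $\cO(ve^{-L/3})$; for its value at the origin we use $2p|U|=|U'(0^+)-U'(0^-)|$. This gives \eqref{E:out1}. The left side of \eqref{E:out2} is $\lesssim|\br|(1+\eps L^C)+e^{-L/3}$, which suffices because $|\br|\gtrsim p_*/v$.
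\end{proof}

\begin{proof}[Proof of Lemma \ref{L:formal}]
The $j$th harmonic of \eqref{E:U} is
\begin{equation}\label{E:harm}
(1-j^2)a_j+2i\eps(\partial_\tau+j\partial_y)a_j+\eps^2\Big(\partial_y^2a_j-a_j+2\sum_{j_1-j_2+j_3=j}a_{j_1}\bar a_{j_2}a_{j_3}\Big)=0 .
\end{equation}
The equation for $f$ is the one with $j=1$ and nonlinearity $|f|^2f$. The terms of order zero satisfy the leading equations. Suppose the terms of order less than $n$ are known.

Since $|y+\tau|+|y-\tau|\ge y+|\tau|$, we have $a_{-1,0}\Aout\subset\Aloc$. The terms in the last parenthesis which involve only $a_{-1,0}$ cancel, because $\sech''-\sech+2\sech^3=0$. Products of three factors $a_{1,n'}$ occur only for $j=1$. So all source terms lie in $\Aloc$ if $j\ne1$, and in $\Aout$ if $j=1$.

For $|j|\ge3$, \eqref{E:harm} determines $a_{j,n}\in\Aloc$ algebraically. For $j=-1$ it reads $(\partial_\tau-\partial_y)a_{-1,n}=F\in\Aloc$, and we take
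\[
a_{-1,n}(\tau,y)=\int_0^\infty F(\tau-\theta,y+\theta)\,d\theta\in\Aloc .
\]
The conditions \eqref{E:bc} at order $n$ are equivalent to
\begin{equation}\label{E:bcn}
\begin{aligned}
f_n&=\frac\bt2\Big(\sum_{j\ne1}(1-j)a_{j,n}+i\partial_yf_{n-1}+i\sum_j\partial_ya_{j,n-1}\Big),\\
a_{1,n}&=f_n-\sum_{j\ne1}a_{j,n},
\end{aligned}
\end{equation}
at $y=0$. With these boundary values we solve the equations for $f_n$ and $a_{1,n}$, which have the form $(\partial_\tau+\partial_y)b=F\in\Aout$, by
\[
b(\tau,y)=b(\tau-y,0)+\int_0^yF(\tau-\theta,y-\theta)\,d\theta\in\Aout .
\]
The parameters enter only through $\bt=1+\br$. If $\br=0$, then inductively all sources and boundary values of positive order vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:coef}]
Write $a=a_{-1}$, $b=a_1$, $S=\sech\tau$ and $R=|\br|^2$. We use
\[
\Re\br=-R,\quad\Re\br^2=2R^2-R,\quad\Re(\bt\br)=2R^2-2R,\quad\int S'^2=\tfrac23,\quad\int S^4=\tfrac43 .
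\]
At $y=0$ the construction gives
\[
a_{-1,1}=iR(1+\tanh\tau)S,\qquad a_{-3,2}=\tfrac14\bar\br S^3,\qquad a_{3,2}=\tfrac14\br^2S^3,
\]
and there are no other harmonics with $|j|\ge3$ below order three. In particular $\Im\bar aa_\tau=\eps RS^4+\cO(\eps^2)$. By \eqref{E:harm}, at $y=0$ and modulo $\eps^2$,
\begin{equation}\label{E:dy}
\begin{gathered}
a_y=a_\tau-2i\eps RS^3,\qquad b_y=-b_\tau+i\eps\br(1+R)S^3,\\
f_y=-f_\tau-i\eps\bt RS^3 .
\end{gathered}
\end{equation}

The equation for $a$ also gives $(\partial_\tau-\partial_y)|a|^2+\eps\partial_y\Im\bar aa_y=\cO(\eps^3)$. We integrate this over $\RR\times[0,\infty)$. Since $\int|a|^2dy$ tends to $2$ as $\tau\to-\infty$ and to $0$ as $\tau\to+\infty$, we get at $y=0$
\[
\int|a|^2d\tau=2+\eps\int\Im\bar aa_y\,d\tau+\cO(\eps^3)=2-\tfrac43R\eps^2+\cO(\eps^3).
\]

Put $g=f/\bt$. Inserting \eqref{E:dy} and $b=f-a+\cO(\eps^2)$ in \eqref{E:bcn}, we find, modulo $\eps^3$,
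\[
g=a-i\eps(f-a)_\tau+\eps^2WS^3=a-i\eps\br a_\tau+\eps^2(WS^3-\bt\br S''),
\]
where $W=\frac12\bar\br-\frac14\br^2-\frac12(\br-3R)$, so that $\Re W=\frac74R-\frac12R^2$. Hence, modulo $\eps^3$,
\begin{align*}
\int|g|^2&=\int|a|^2+\eps^2\big(-\tfrac83R^2+\tfrac23R+\tfrac83\Re W+\tfrac43\Re(\bt\br)\big)\\
&=2+\tfrac43(R-R^2)\eps^2,\\
\eps\int\Im\bar gg_y&=-\eps^2R\int(S^4-2S'^2)-\eps^2R\int S^4=-\tfrac43R\eps^2 .
\end{align*}
The sum is $2-\frac43R^2\eps^2$, and multiplication by $|\bt|^2/2$ proves the lemma.
\end{proof}

\section{Phase 3: the virial estimate}\label{S:vir}

For $0<\mu\le1/100$ let $\zeta=e^{-\mu|x|}$ and $\psi=\sgn(x)(1-\zeta^2)$, so that $\psi'=2\mu\zeta^2$. To $\eta\in H^1$ we associate
\begin{gather*}
w=\zeta\eta,\qquad D=\|w'\|^2+(p+\mu)|\eta(0)|^2,\qquad Y=\int\zeta^2|\eta|^4,\\
P_\psi(\eta)=\int\psi\Im\bar\eta\eta',\qquad K(\eta)=E(\eta)+\tfrac12v^2M(\eta)-vP_\psi(\eta).
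\end{gather*}
The quantity $D$ controls $\eta$ near the origin, since
\begin{equation}\label{E:wpt}
|w(x)|\le\big((p+\mu)^{-1/2}+|x|^{1/2}\big)D^{1/2}.
\end{equation}
If $\partial_t\eta=-iH\eta+i\cN(\eta)+F$ and $\mu$ is constant, integration by parts gives
\[
\frac d{dt}P_\psi=\int\psi'\big(|\eta'|^2-\tfrac12|\eta|^4\big)+\tfrac14\int\psi''(|\eta|^2)'+q\psi'(0)|\eta(0)|^2+I_F,
\]
where $I_F=\Im\int\bar F(2\psi\eta'+\psi'\eta)$. In terms of $w$, this is
\begin{equation}\label{E:vir}
\frac d{dt}P_\psi=2\mu\big(\|w'\|^2+(q-\mu)|\eta(0)|^2-\tfrac12Y\big)+I_F .
\end{equation}

Our first lemma bounds the quartic term when $\eta$ oscillates like an outgoing wave.

\begin{lem}\label{L:Y}
Let $e=\eta'-iv\sgn(x)\eta$, and suppose $|e|\le e_1+e_2$ with $e_1,e_2\ge0$. Then, uniformly in $\mu$,
\[
vY^{1/2}\lesssim\big(\|\eta\|_\infty+\mu^{-1/2}\|e_1\|\big)D^{1/2}+\|\eta\|_\infty\|e_2w\| .
\]
\end{lem}

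\begin{proof}
We have $v|\eta|^2=\sgn(x)(\Im\bar\eta\eta'-\Im\bar\eta e)$ and $\zeta^2\Im\bar\eta\eta'=\Im\bar ww'$. Multiplying the first identity by $\zeta^2|\eta|^2$ and using $Y=\|\eta w\|^2$, we get
\[
vY\le\|\eta\|_\infty Y^{1/2}\big(D^{1/2}+\|e_2w\|\big)+\|e_1\|\,\|\zeta^2\eta^3\| .
\]
For $x>0$,
\[
\zeta^2|\eta|^3(x)=e^{\mu x}|w(x)|^3\le3\int_x^\infty e^{-\mu(y-x)}|\eta ww'|(y)\,dy,
\]
and similarly for $x<0$. Young's inequality gives $\|\zeta^2\eta^3\|\lesssim\mu^{-1/2}(YD)^{1/2}$.
\end{proof}

In the next two lemmas $u$ is decomposed as in \eqref{E:dec}, and we assume
\begin{equation}\label{E:hyp}
\mu=\frac{p_*}{100},\qquad|s|+\|\eta\|_\infty\lesssim1,\qquad\beta:=\frac{|s|^2}p+\|\zeta\eta\|^2\lesssim\frac pv .
\end{equation}
By \eqref{E:Qest}, $|\la Q_s,\eta\ra|=|\la Q_s-s\rho,\eta\ra|\lesssim|s|^3p^{-5/2}\|\zeta\eta\|\lesssim|s|^2\beta/p^2$. Consequently
\begin{equation}\label{E:mass}
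M(u)-M(\eta)\sim|s|^2/p .
\end{equation}

\begin{lem}\label{L:F}
Under \eqref{E:hyp} we have $\partial_t\eta=-iH\eta+i\cN(\eta)+F$, where
\begin{equation}\label{E:F}
\|\rho^{-1/4}F\|\lesssim\beta D^{1/2},\qquad\int(|\eta'|+p|\eta|)|F|\lesssim\beta D .
\end{equation}
Moreover,
\[
\Big|\frac d{dt}M(\eta)\Big|\lesssim\frac{\beta D}p,\qquad\Big|\frac d{dt}E(\eta)\Big|\lesssim D,\qquad\frac d{dt}P_\psi(\eta)\ge\mu(D-Y)-C\beta D .
\]
\end{lem}

\begin{proof}
If $q>0$, then $F=0$ and the claims follow from the conservation laws and \eqref{E:vir}. Let $q<0$. Since $dQ_s[is]=iQ_s$, we have $F=iF_1-dQ_s[\sigma]$, where
\[
F_1=\cN(Q_s+\eta)-\cN(Q_s)-\cN(\eta),\qquad\sigma=\dot s-i\lambda^2s/2 .
\]
Put $A=(D/p)^{1/2}$. By \eqref{E:wpt},
\begin{equation}\label{E:loc}
|\eta|\lesssim A\rho^{-1/20},\qquad\|\rho^{1/4}\eta'\|+p\|\rho^{1/4}\eta\|\lesssim D^{1/2}.
\end{equation}
Applying $\ell$ to the equation for $\eta$ gives $\ell(dQ_s[\sigma])=i\ell(F_1+\cN(\eta))$. Hence
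\[
|\sigma|\lesssim p\int\rho(|Q_s|^2+|\eta|^2)|\eta|\lesssim A\min(p\beta,1).
\]
Also $|F_1|\lesssim|Q_s||\eta|(|Q_s|+|\eta|)$, so $\|\rho^{-1/4}F_1\|\lesssim|s|A\beta^{1/2}\le\beta D^{1/2}$. With \eqref{E:Qest} and \eqref{E:loc}, this proves \eqref{E:F} and the estimate for $M$.

Similarly $|F_1'|\lesssim\rho(p|\eta|+|\eta'|)$, and so $\|\rho^{-1/4}F'\|+p^{1/2}|F(0)|\lesssim D^{1/2}$. This gives
\[
\frac d{dt}E(\eta)=\Re\big(\la\eta',F'\ra+2q\eta(0)\bar F(0)-2\la\cN(\eta),F\ra\big)=\cO(D).
\]

Finally, $\ell(\eta)=0$ means that $\int e^{-(p-\mu)|x|}w=0$. As in Lemma \ref{L:lin}, this implies $(p-\mu)|w(0)|^2\le\frac14\|w'\|^2$. Thus $\|w'\|^2+(q-\mu)|\eta(0)|^2\ge D/2$, and \eqref{E:vir} gives the last estimate.
\end{proof}

The third lemma reduces Proposition \ref{P:3} to a bound for $\int D\,dt$.

\begin{lem}\label{L:limit}
Suppose that \eqref{E:hyp} holds for $t\ge t_*$, and that $\beta(t_*)+\int_{t_*}^\infty D\,dt\le\delta$. Then, for $t\ge t_*$,
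\[
|\mathcal T(t)-\mathcal T(t_*)|+\int_{|x|<1}|u|^2\lesssim\delta .
\]
Moreover $\mathcal T(t)$ converges, and the conclusion of Theorem \ref{th:3} holds.
\end{lem}

\begin{proof}
Let $\omega$ be one of the weights $1$, $\zeta^4$ and $\omega_+=(1-\zeta^4)\mathbf 1_{x>0}$. By \eqref{E:wpt}, $\|\zeta w\|\lesssim\mu^{-1}D^{1/2}$. Therefore
\begin{equation}\label{E:flux}
\Big|\frac d{dt}\int\omega|\eta|^2\Big|\lesssim\mu\int\zeta^2|w||w'|+\int|\eta||F|\lesssim D .
\end{equation}
So each of the three integrals varies by $\cO(\delta)$ and has a limit. The weight $1$ and \eqref{E:mass} give $|s|^2/p\lesssim\delta$. The weight $\zeta^4$ gives $\|\zeta^2\eta\|^2\lesssim\delta$. This last quantity tends to zero, since it is $\lesssim\mu^{-2}D$ and hence integrable in time. It follows that $\int|Q_s||\eta|\lesssim|s|p^{-1/2}\|\zeta^2\eta\|$ is $\cO(\delta)$ and tends to zero. By conservation of mass $M(Q_s)$ converges, and then so does $|s|$. All the claims now follow from $u=Q_s+\eta$ and
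\[
2\mathcal T(t)=\int\omega_+|\eta|^2+\int_{x>0}\zeta^4|\eta|^2+\tfrac12M(Q_s)+2\Re\int_{x>0}Q_s\bar\eta .\qedhere
\]
\end{proof}

\section{Phase 3 for $|q|\ge1$}\label{S:large}

In this section $\mu=1/100$. We apply Proposition \ref{P:12} with $N$ large, and put $f_\pm=e^{\pm ivx}\varphi_\pm$. We have $|\ell(f_\pm)|\lesssim e^{-pL/2}$, and the projection in Lemma \ref{L:lin} is bounded for $\|\cdot\|_*$. Hence the decomposition \eqref{E:dec} exists at $t=t_2$, and at that time
\begin{equation}\label{E:start}
\|\eta-f_+-f_-\|_*+|s|+\beta^{1/2}+D^{1/2}\lesssim v^{-N}.
\end{equation}

\subsection{A first bound}

\begin{lem}\label{L:K}
For all $t\ge t_2$ the decomposition \eqref{E:dec} exists and \eqref{E:hyp} holds. In addition $\int_{t_2}^\infty D\,dt\lesssim1/v$, and
\[
M(\eta)\le3,\quad\beta\lesssim v^{-2},\quad D\lesssim1,\quad\|w\|_\infty^2\lesssim v^{-1},\quad\frac d{dt}P_\psi(\eta)\gtrsim D .
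\]
\end{lem}

\begin{proof}
With $e$ as in Lemma \ref{L:Y},
\[
K(\eta)=\tfrac12\int\big((1-\zeta^2)|e|^2+\zeta^2(|\eta'|^2+v^2|\eta|^2)-|\eta|^4\big)+q|\eta(0)|^2 .
\]
In particular $K(\eta(t_2))\lesssim1$. If $q<0$, then \eqref{E:ell} gives $p|\eta(0)|^2\le\frac13\|\zeta\eta'\|^2$. Also $|\partial_x|\eta||\le|e|$, so $\|\eta\|_\infty^2\le\|\eta\|\|e\|$. When $M(\eta)\le3$ we therefore have
\begin{equation}\label{E:coer}
\|e\|^2+\|\zeta\eta'\|^2+v^2\|\zeta\eta\|^2+p|\eta(0)|^2\lesssim K(\eta)+C .
\end{equation}

Consider the maximal interval, starting at $t_2$, on which $|s|\le1/v$ and $K(\eta)\le K(\eta(t_2))+1$. There $M(\eta)\le3$, and \eqref{E:coer} gives \eqref{E:hyp} and the bounds for $\beta$, $D$ and $\|w\|_\infty^2\le\|w\|\|w'\|$. Lemma \ref{L:Y} with $e_2=0$ gives $Y\lesssim v^{-2}D$. By Lemma \ref{L:F}, $\frac d{dt}P_\psi\gtrsim D$ and $\frac d{dt}K\le-cvD$. Since $K\ge-C$, we obtain $\int D\,dt\lesssim1/v$. By \eqref{E:mass} and Lemma \ref{L:F},
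\[
|s(t)|^2\lesssim|s(t_2)|^2+\int\beta D\,dt\lesssim v^{-3}.
\]
Both assumed bounds have been strictly improved, so the interval is $[t_2,\infty)$.
\end{proof}

\subsection{Higher conserved quantities}

For $M(f)<4$ and $\kappa$ large, the contraction principle gives a unique small solution $m\in L^\infty\cap L^2$ of
\begin{equation}\label{E:ric}
m(x)=\int_x^\infty e^{-\kappa(y-x)}(f+\bar fm^2)(y)\,dy .
\end{equation}
The function $\Phi_\kappa(f)=\int\bar fm$ is smooth on this ball in $L^2$, with bounded differential. Equation \eqref{E:ric} is the Riccati form of the Zakharov--Shabat system
\[
\phi'=\begin{pmatrix}-iz&f\\-\bar f&iz\end{pmatrix}\phi,\qquad z=i\kappa/2,
\]
and $\Phi_\kappa=-\log\mathbf a(i\kappa/2)$, where $1/\mathbf a$ is the transmission coefficient of that system. We use two classical facts \cite{ZS}, \cite[Part I, Chapter I]{FT}.
\begin{itemize}
\item The function $\mathbf a$ is conserved by Schwartz solutions of the equation with $q=0$. By density, $d\Phi_\kappa(f)[\frac i2f''+i\cN(f)]=0$ for $f\in H^2$.
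\item For $f\in C_c^\infty$, $\mathbf a$ is entire and tends to $1$ at infinity in $\Im z\ge0$, and $1-|\mathbf a|^2$ is a nonnegative Schwartz function on $\RR$.
\end{itemize}
Let $\Gamma_q=(2H+\kappa^2)^{-1}$, which has kernel
\begin{equation}\label{E:res}
\Gamma_q(x,y)=\frac1{2\kappa}\Big(e^{-\kappa|x-y|}-\frac q{\kappa+q}e^{-\kappa(|x|+|y|)}\Big),
\end{equation}
and let $\Gamma_0$ be the same operator for $q=0$. We separate off the quadratic part of $\Re\Phi_\kappa$ by writing
\[
\kappa^{-1}\Re\Phi_\kappa(f)=\la\Gamma_0f,f\ra+\Psi_\kappa(f).
\]

For $k\ge2$, put $\kappa_j=v\tan(\pi j/2k)$, $1\le j<k$. The classical Pad\'e approximant to $\sqrt{\xi^2}$ at $\xi^2=v^2$ is
\[
h(\xi)=\xi\,\frac{(v+\xi)^{2k}+(v-\xi)^{2k}}{(v+\xi)^{2k}-(v-\xi)^{2k}}=\frac{\xi^2}{2kv}+\gamma_0v+\sum_{j=1}^{k-1}\frac{\gamma_jv^3}{\xi^2+\kappa_j^2},
\]
with real $\gamma_j$ depending only on $k$. Indeed, the denominator equals $4kv\xi\prod_j(\xi^2+\kappa_j^2)$. This also shows that
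\begin{equation}\label{E:h}
h(\xi)-\xi=\frac{(\xi-v)^{2k}}{2kv\prod_j(\xi^2+\kappa_j^2)} .
\end{equation}
The sets $\{\kappa_j/v\}$ for two consecutive values of $k$ are disjoint. So, replacing $k$ by $k+1$ if necessary, we may assume that $|\kappa_j+q|\gtrsim v$ for every $j$. Then the factor $q/(\kappa_j+q)$ in \eqref{E:res} is bounded.

Let $\chi_\pm(x)=\chi(\pm vx)$, where $\chi$ is smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. With $P(f)=\int\Im\bar ff'$, define
\begin{align*}
G_\pm(f)&=\frac{E_0(f)}{kv}+\gamma_0vM(f)+\sum_j\gamma_jv^3\kappa_j^{-1}\Re\Phi_{\kappa_j}(f)\mp P(f),\\
G(\eta)&=\frac{E(\eta)}{kv}+\gamma_0vM(\eta)+\sum_j\gamma_jv^3B_{\kappa_j}(\eta)-P_\psi(\eta),\\
B_\kappa(\eta)&=\la\Gamma_q\eta,\eta\ra+\Psi_\kappa(\chi_+\eta)+\Psi_\kappa(\chi_-\eta).
\end{align*}
The next two lemmas say that outgoing waves almost minimize $G_\pm$, and that $G$ decreases.

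\begin{lem}\label{L:Gpm}
If $f\in H^1$ and $M(f)\le3$, then $G_\pm(f)\ge-Cv^{1-2k}$. If in addition $\|e^{\mp ivx}f\|_{H^{2k+1}}\lesssim1$, then $G_\pm(f)\lesssim v^{1-2k}$.
\end{lem}

\begin{lem}\label{L:G}
For $t\ge t_2$,
\[
\frac d{dt}G(\eta)\le-cD,\qquad|G(\eta)-G_+(\chi_+\eta)-G_-(\chi_-\eta)|\lesssim D^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{P:3} for $p\ge1$]
Take $N\ge2k+2$ in \eqref{E:start}. At $t=t_2$ we have $G_\pm(\chi_\pm\eta)=G_\pm(f_\pm)+\cO(v^{3-N})$, so the two lemmas and \eqref{E:out2} give $G(\eta(t_2))\lesssim v^{1-2k}$. By Lemma \ref{L:K}, $D$ tends to zero along a sequence of times tending to infinity. Along it, $\liminf G(\eta)\ge-Cv^{1-2k}$. Hence
\[
\int_{t_2}^\infty D\,dt\lesssim v^{1-2k}.
\]
Since $k$ is as large as we like, Lemma \ref{L:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Gpm}]
By density we may take $f\in C_c^\infty$. The function $\kappa\mapsto\mathbf a(i\kappa/2)$ has finitely many zeros $b_l+i\xi_l$ with $b_l>0$. The Poisson--Jensen formula gives, for large $\kappa$,
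\[
\Phi_\kappa(f)=\int\frac{d\nu_f(\xi)}{\kappa-i\xi}.
\]
Here $\nu_f$ is the sum of $-\pi^{-1}\log|\mathbf a(-\xi/2)|\,d\xi$ on $\RR$ and of arclength on the segments $[\xi_l-ib_l,\xi_l+ib_l]$. It is a positive measure, invariant under conjugation, with all moments finite. Multiplying $f$ by $e^{ivx}$ translates $\nu_f$ by $v$.

Expanding \eqref{E:ric} in powers of $1/\kappa$ gives the trace identities $\int(i\xi)^nd\nu_f=\int\bar fm_n$, where $m_0=f$ and $m_{n+1}=m_n'+\bar f\sum_{j+l=n-1}m_jm_l$. So the $n$th moment is bounded in terms of $\|f\|_{H^{n+1}}$, and the first three moments are $M$, $P$ and $2E_0$. In particular $2b_l\le M(f)$, so $\nu_f$ is supported in the strip $|\Im\xi|\le2$. By symmetry, $\kappa^{-1}\Re\Phi_\kappa=\int(\xi^2+\kappa^2)^{-1}d\nu_f$. Thus
\[
G_\pm(f)=\int\Re\big(h(\xi)\mp\xi\big)\,d\nu_f(\xi).
\]

Since $h$ is even, it is enough to consider $G_+$. On the strip, each $\xi^2+\kappa_j^2$ has modulus $\gtrsim v^2$ and argument $\cO(1/v)$. By \eqref{E:h}, $|h-\xi|\lesssim v^{1-2k}|\xi-v|^{2k}$ there, and $\Re(h-\xi)\ge0$ once $|\xi-v|$ exceeds a constant. This proves the lower bound. For the upper bound, write $f=e^{ivx}\varphi$ and use $|\xi|^{2k}\le2\Re\xi^{2k}+C$ on the strip:
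\[
G_+(f)\lesssim v^{1-2k}\int|\xi|^{2k}d\nu_\varphi\lesssim v^{1-2k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:G}]
Let $\kappa$ be one of the $\kappa_j$, so that $\kappa\sim v$. By \eqref{E:wpt} and Lemma \ref{L:K},
\begin{equation}\label{E:A}
|\eta(x)|\lesssim\min(1,Ae^{|x|/20}),\qquad A=\min(D^{1/2},v^{-1/2}).
\end{equation}

I. We claim that, for $f=\chi_\pm\eta$,
\begin{equation}\label{E:grad}
|d\Psi_\kappa(f)[g]|\lesssim v^{-4}A^3\int e^{|x|/5}|g| .
\end{equation}
From $m'=(\kappa-\bar fm)m-f$ we get $|m(x)|\le\int_x^\infty e^{-\kappa(y-x)/2}|f|\,dy$. So $\kappa m$ also obeys the bound \eqref{E:A}. If $m_{\rm lin}$ is the part of $m$ linear in $f$, then \eqref{E:ric} gives $|m-m_{\rm lin}|\lesssim\kappa^{-3}A^3e^{3|x|/20}$. The differential of $m$ is
\[
dm[g](x)=\int_x^\infty e^{-\kappa(y-x)}\exp\Big(2\int_x^y\bar fm\Big)(g+m^2\bar g)(y)\,dy,
\]
and therefore
\[
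|d(m-m_{\rm lin})[g](x)|\lesssim\kappa^{-2}A^2\int_x^\infty e^{-\kappa(y-x)/2}e^{|y|/10}|g(y)|\,dy .
\]
Since $\Psi_\kappa=\kappa^{-1}\Re\int\bar f(m-m_{\rm lin})$, these bounds prove \eqref{E:grad}.

II. We differentiate $B_\kappa$. The functions $\eta_\pm=\chi_\pm\eta$ satisfy $\partial_t\eta_\pm=\frac i2\eta_\pm''+i\cN(\eta_\pm)+g_\pm$, where
\[
g_\pm=-i\chi_\pm'\eta'-\tfrac i2\chi_\pm''\eta+i(\chi_\pm-\chi_\pm^3)\cN(\eta)+\chi_\pm F .
\]
By \eqref{E:F}, $\int e^{|x|/5}|F|\lesssim v^{-2}D^{1/2}$. The other terms are supported in $|x|\le2/v$, and so $\int e^{|x|/5}|g_\pm|\lesssim vD^{1/2}$. Since $\Gamma_q$ commutes with $H$, and $\Phi_\kappa$ is conserved by the free flow,
\begin{align*}
\frac d{dt}B_\kappa={}&2\Re\la\Gamma_q\eta,i\cN(\eta)\ra-2\sum_\pm\Re\la\Gamma_0\eta_\pm,i\cN(\eta_\pm)\ra\\
&+2\Re\la\Gamma_q\eta,F\ra+\sum_\pm d\Psi_\kappa(\eta_\pm)[g_\pm].
\end{align*}
For $n=1,3$, \eqref{E:res} gives
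\begin{equation}\label{E:ker}
\Big|\Gamma_q(x,y)-\sum_\pm\chi_\pm(x)^n\Gamma_0(x,y)\chi_\pm(y)\Big|\lesssim v^{-1}e^{-\kappa(|x|+|y|)}.
\end{equation}
Indeed, the free kernels cancel if $x$ and $y$ lie on the same side of $[-2/v,2/v]$, and otherwise $|x-y|\ge|x|+|y|-4/v$. So the first line in $\frac d{dt}B_\kappa$ is $\cO(v^{-3}A^4)$. The second line is $\cO(v^{-4}AD^{1/2}+v^{-3}A^3D^{1/2})$. Both are $\cO(v^{-4}D)$. With Lemmas \ref{L:F} and \ref{L:K}, we conclude that
\[
\frac d{dt}G(\eta)=-\frac d{dt}P_\psi(\eta)+\cO(D/v)\le-cD .
\]

III. In $G(\eta)-G_+(\eta_+)-G_-(\eta_-)$ the terms $\Psi_\kappa$ cancel. The resolvent terms contribute $\cO(D)$, by \eqref{E:ker} with $n=1$. The energy and mass terms involve only $|x|\le2/v$ and also contribute $\cO(D)$. The momentum terms contribute $\int\sgn(x)\Im\bar ww'+\cO(D)=\cO(D^{1/2})$.
\end{proof}

\section{Phase 3 for $|q|<1$}\label{S:small}

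When $p$ is small, the weight in \eqref{E:hyp} has width $100/p$, and the soliton may still be inside it at time $t_2$. We therefore widen the weight gradually. The resulting errors are acceptable because $u$ is now close to a single soliton.

For $g\in H^1$ with $M(g)=2$, let $d(g)=\inf_{\gamma,a}\|g-e^{i\gamma}\sech(\cdot-a)\|_{H^1}$. We use
\begin{equation}\label{E:W}
E_0(g)+\tfrac13\sim d(g)^2 .
\end{equation}
For small $d$ this is Weinstein's estimate \cite{W}. It extends to all $g$ by the compactness of minimizing sequences \cite{CL} and the Gagliardo--Nirenberg inequality. Put $X=K(u)+\frac13$ and $g=\exp(-iv\int_0^x\psi)u$. Then
\begin{equation}\label{E:X}
X=E_0(g)+\tfrac13+\tfrac12v^2\int(1-\psi^2)|u|^2+q|u(0)|^2,
\end{equation}
and $\zeta^2\le1-\psi^2\le2\zeta^2$.

\begin{lem}\label{L:X}
Let $p/100\le\mu\le1/100$. Then
\begin{equation}\label{E:Xlow}
d(g)^2+v^2\|\zeta u\|^2+v|u(0)|^2\lesssim X .
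\end{equation}
If $X\le p/v$ and $\|\eta-u\|_*\lesssim X^{1/2}$, then $\|\eta\|_\infty\lesssim1$ and $Y\lesssim v^{-2}D$.
\end{lem}

\begin{proof}
Let $a$ attain the infimum in $d=d(g)$. Since $|\sech'|\le\sech$, we have $\|g'\|_{L^2(-1,1)}\le2d+\|u\|_{L^2(-1,1)}$. Hence
\[
|u(0)|^2\lesssim\|\zeta u\|(d+\|\zeta u\|)\lesssim v^{-1}(d^2+v^2\|\zeta u\|^2),
\]
and \eqref{E:Xlow} follows from \eqref{E:W} and \eqref{E:X}.

Under the further hypotheses, $|\eta|$ is uniformly close to $e_2=\sech(\cdot-a)$. Since $|u'-iv\sgn(x)u|\le|g'|+v\zeta^2|u|$, we have $|e|\le e_1+e_2$ with $\|e_1\|^2\lesssim X\lesssim\mu$. On $I=[a-1,a+1]$ we have $|\eta|\sim1$, and so
\[
v\zeta(a)^2\lesssim\int_I\zeta^2\big(v|\eta|^2+\sgn(x)\Im\bar\eta e\big)=\int_I\sgn(x)\Im\bar ww'\lesssim\zeta(a)D^{1/2}.
\]
Thus $|w(a)|\lesssim D^{1/2}$, and $|w(x)|\lesssim(1+|x-a|^{1/2})D^{1/2}$. This gives $\|e_2w\|\lesssim D^{1/2}$, and we apply Lemma \ref{L:Y}.
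\end{proof}

\begin{proof}[Proof of Proposition \ref{P:3} for $p<1$]
At $t=t_2$ take $\mu=\max(p/100,(\log v)^{-4})$. Let $\mu$ decrease according to
\[
\frac{d\mu}{d\tau}=-\frac{\mu^{5/2}}\Lambda
\]
until it reaches $p/100$, at a time $t_3\ge t_2$, and keep it constant afterwards. At $t=t_2$ we have $\zeta^2\le(p/v)^{\log v}$ on $|x|\ge L/2$. Since $\int_0^x\psi=|x|-(1-\zeta^2)/2\mu$, \eqref{E:out1} and \eqref{E:out2} give $d(g)\lesssim p^{9/10}/v$. By \eqref{E:W} and \eqref{E:X},
\[
X(t_2)\lesssim p^{9/5}v^{-2}.
\]
We work on the maximal interval on which $X\le p/v$. The estimates below strictly improve this bound, so that interval is $[t_2,\infty)$.

I. On $[t_2,t_3]$ we take $\eta=u$ and $F=0$. The variation of $\mu$ adds $2\dot\mu\int x\Im\bar ww'$ to \eqref{E:vir}, where $\dot\mu=-v\mu^{5/2}/\Lambda$. This term is at most $\frac12\mu D+2\dot\mu^2\mu^{-1}\|xw\|^2$ in absolute value. Splitting the integral at $\mu|x|=10\Lambda$ and using \eqref{E:Xlow}, we get
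\[
\mu^2\|xw\|^2\lesssim\Lambda^2v^{-2}X+(p/v)^{10}.
\]
Since $p\le100\mu$, we also have $\|w'\|^2+(q-\mu)|u(0)|^2\ge D-C\mu X$. With Lemma \ref{L:X}, these bounds give
\[
\frac{dX}{d\tau}=-\frac d{dt}P_\psi(u)\le-\mu D+C\mu^2(X+p^2v^{-2}).
\]
On this interval $\int\mu^2d\tau\le2\Lambda/(\log v)^2$, so $\exp(C\int\mu^2d\tau)\lesssim p^{-1/10}$. Gronwall's inequality yields
\begin{equation}\label{E:mid}
X(t)+vp\int_{t_2}^tD\,dt'\lesssim p^{17/10}v^{-2},\qquad t_2\le t\le t_3 .
\end{equation}
As in \eqref{E:flux}, but with $\mu$ varying,
\[
\Big|\frac d{dt}\int\omega_+|u|^2\Big|\lesssim D+|\dot\mu/\mu|\,\|\zeta u\|^2 .
\]
Here $\int|\dot\mu/\mu|\,dt\le\log(1/p)$ and $\|\zeta u\|^2\lesssim p^{17/10}v^{-4}$. Since $2\mathcal T$ differs from $\int\omega_+|u|^2$ by at most $\|\zeta u\|^2$, the estimate in Proposition \ref{P:3} holds on $[t_2,t_3]$.

II. For $t\ge t_3$ we have $\mu=p/100$ and $|\ell(u)|\lesssim p^{1/2}\|\zeta u\|\lesssim p/v$, so the decomposition \eqref{E:dec} exists. By \eqref{E:Qest} and \eqref{E:Xlow}, $\|Q_s\|_*\lesssim X^{1/2}$ and $\beta\lesssim X/v^2$. Hence \eqref{E:hyp} holds, and Lemmas \ref{L:F} and \ref{L:X} give $\frac d{dt}P_\psi(\eta)\gtrsim pD$. Since $P_\psi(Q_s)=0$, an integration by parts gives
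\[
|P_\psi(u)-P_\psi(\eta)|\lesssim\int(|Q_s'|+\mu|Q_s|)|\eta|\lesssim\beta\lesssim X/v^2 .
\]
But $X+vP_\psi(u)$ is constant in time. Therefore, by \eqref{E:mid},
\[
X(t)+vp\int_{t_3}^tD\,dt'\lesssim X(t_3)\lesssim p^{17/10}v^{-2}.
\]
Lemma \ref{L:limit}, with $t_*=t_3$ and $\delta=Cv^{-3}$, completes the proof.
\end{proof}

\end{document}
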